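\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\rd}{\mathrm d}
\newcommand{\mA}{\mathcal A}
\newcommand{\mU}{\mathcal U}
\newcommand{\mX}{\mathcal X}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defs}{Definition}[section]
\newtheorem{prob}{Problem}[section]

\begin{document}

\title[Stationary statistical solutions and invariant measures]{Stationary Statistical Solutions and invariant measures for three-dimensional Navier-Stokes-like systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stationary statistical solution in the sense of Foias and Prodi satisfies the energy inequality only on average. In three dimensions it is not known whether such a measure describes an ensemble of Leray-Hopf weak solutions. We prove that it does, and that it is an invariant measure for global strong solutions, for the Navier-Stokes equations with fast rotation or in a thin periodic box, at any Grashof number. The same holds for the B\'enard problem at any Rayleigh number, if the Prandtl number is large or the cell is narrow. These results follow from an abstract reversed energy inequality. We also show, for every force, that the Vishik-Fursikov stationary statistical solutions of the Navier-Stokes equations are exactly the accretive measures, which is the converse of a theorem of Foias, Rosa and Temam.
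\end{abstract}

\maketitle

\section{Introduction}

An ensemble of flows in statistical equilibrium can be described in two ways. Foias and Prodi \cite{Foias,FP} consider a measure on the phase space that solves the stationary Liouville equation and obeys an averaged energy inequality. Following Vishik and Fursikov \cite{VF}, Foias, Rosa and Temam \cite{FRT13,FRT19} consider a translation invariant measure on the set of Leray-Hopf weak solutions, and then project it to the phase space. Bronzi, Mondaini and Rosa \cite{BMR} placed measures on trajectories in an abstract framework and constructed them for the B\'enard problem.

Every measure of the second kind is of the first kind. The finer results of \cite{FRT19}, on the weak global attractor, local regularity and recurrence, need the trajectories, so one would like to know the converse. It is classical in two dimensions. In three dimensions it is known at small Grashof number, where the only such measure is a Dirac mass, and for measures assumed to have support bounded in $H^1$ \cite{Foias,FMRT}.

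A regularity theorem for Leray-Hopf solutions does not answer the question. The Liouville equation does produce trajectories, but they are not known to satisfy the energy inequality one by one. Some might gain energy while others lose it, with the average intact. Weak-strong uniqueness says nothing about such trajectories.

We settle the question in three standard regimes where the long-time dynamics of Leray-Hopf solutions is regular but need not be trivial: thin domains (Raugel and Sell \cite{RS}), fast rotation (Babin, Mahalov and Nicolaenko \cite{BMN}) and large Prandtl number (Wang \cite{Wang07,Wang08}). See Theorems \ref{thmNS} and \ref{thmBenard}. We do not settle it for an arbitrary force in a fixed box without rotation. In that generality we prove a characterization instead: a measure comes from Leray-Hopf solutions if and only if it is accretive (Theorem \ref{thmVF}). The ``only if'' part is due to \cite{FRT19}.

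The main abstract result is Theorem \ref{main}. Under a hypothesis on finitely many modes (Definition \ref{hypH}), it says that the mean dissipation is at least the mean work of the force. The excess controls the distance from the measure to a ball in $H^1$. The averaged energy inequality makes the excess nonpositive, and regularity follows.

To prove it we lift the measure to a stationary process by the superposition principle of Ambrosio and Trevisan \cite{AT}; see \cite{AL} for an earlier use of such liftings for Liouville equations of PDEs. We attach to each trajectory a regular companion, obtained by the nudging method of Azouani, Olson and Titi \cite{AOT}. Nudging was applied to two-dimensional statistical solutions in \cite{BFMT}, and Biswas and Price \cite{BP} showed that the three-dimensional nudged system is regular when the observed modes are small enough. We then average the relative energy identity familiar from weak-strong uniqueness \cite{Serrin}. The additional difficulty here is that the observed modes are not known to be small at all times. We switch the observation off when they are large, and show that the resulting error is paid for by the dissipation that must precede such a time.

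\section{Basic Tools}

We first fix the class of equations and then state two results from measure theory.

\subsection{Functional setting}

Let $H$ be a real separable Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $A$ be a positive self-adjoint operator with compact inverse, first eigenvalue $\lambda_1$ and orthonormal eigenvectors $w_j$. Set $V=D(A^{1/2})$, with inner product $(\!(\cdot,\cdot)\!)$ and norm $\|u\|=|A^{1/2}u|$. Let $b(u,v,w)=\langle B(u,v),w\rangle$ be a trilinear form on $V$ such that $b(u,v,v)=0$ and
\begin{equation}\label{b3d}
|b(u,v,w)|\le\beta\|u\|\,\|v\|\,|w|^{1/2}\|w\|^{1/2},\qquad
|B(u,v)|\le\beta\|u\|\,\|v\|^{1/2}|Av|^{1/2}.
\end{equation}
Let $L$ be a bounded skew-adjoint operator on $H$ commuting with $A$. We consider
\begin{equation}\label{eq}
u'+Au+Lu+B(u,u)=g.
\end{equation}

Suppose $g$ is a bounded measurable function of time with values in $H$. A \emph{finite enstrophy solution} on an interval $I$ is a function $u\in L^2_{\rm loc}(I;V)\cap W^{1,1}_{\rm loc}(I;V')$ satisfying \eqref{eq} in $V'$. No energy inequality is required. The solution is \emph{strong} if it belongs to $\mathcal C(I;V)\cap L^2_{\rm loc}(I;D(A))$.

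Given $\lambda>0$, let $P$ be the spectral projector of $A$ for the eigenvalues smaller than $\lambda$, and put
\begin{equation}\label{defM}
M=\frac{\lambda^{1/4}}{8\beta},\qquad [z]^2=\|z\|^2+\lambda|Pz|^2.
\end{equation}
Since $\lambda|z|^2\le[z]^2$, the inequalities \eqref{b3d} give
\begin{equation}\label{small}
|b(z,w,z)|\le\tfrac14[z]^2,\qquad |(B(w,w),Aw)|\le\tfrac14[A^{1/2}w]^2,\qquad\text{if }\|w\|\le2M.
\end{equation}

\subsection{Superposition and couplings}

The first result is the stationary case of \cite[Theorem 7.1]{AT}.

\begin{thm}\label{superposition}
Let $\mu$ be a Borel probability measure on $\R^{\mathbb N}$ and let $c_i\in L^1(\mu)$, $i\in\mathbb N$, be Borel functions. Suppose that
\begin{equation}\label{liouville}
\int\sum_{i\le n}c_i(x)\,\partial_i\varphi(x_1,\dots,x_n)\,\rd\mu(x)=0,\qquad\forall n,\ \forall\varphi\in\mathcal C_c^\infty(\R^n).
\end{equation}
Then there is a probability measure on $\mathcal C([0,1],\R^{\mathbb N})$ with marginal $\mu$ at every time, carried by paths whose components are absolutely continuous and solve $x_i'=c_i(x)$.
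\end{thm}

Disintegrate this measure with respect to the initial point and glue copies of it at the integer times, as a Markov chain. Then translate time by an independent uniform variable in $[0,1]$. This gives a \emph{stationary} process on $\R$ with the same two properties, which we call a \emph{lift} of $\mu$.

The second result is Kellerer's duality theorem for sets \cite{Kellerer}.

\begin{thm}\label{kellerer}
Let $\mu$ be a Borel probability measure on a Polish space $X$ and let $S\subset X\times X$ be analytic. Then
\[
\sup_\pi\pi(S)=\inf\{\mu(C)+\mu(D)\,|\,C,D\text{ Borel},\ S\subset(C\times X)\cup(X\times D)\},
\]
where $\pi$ ranges over the probability measures with both marginals equal to $\mu$.
\end{thm}

\section{Abstract Results}

After the definitions and the hypothesis, we prove two lemmas and then the main theorem. The last subsection, on accretive measures, is independent of the others.

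\subsection{Definition of Stationary Statistical Solutions}

To include convection, we let the force depend on a second unknown $\theta$. It belongs to a separable Hilbert space $Y$, possibly $\{0\}$, with orthonormal basis $(\eta_j)$. The system is
\begin{equation}\label{system}
u'+Au+Lu+B(u,u)=g(\theta),\qquad(\theta,\eta_j)'=F_j(u,\theta),
\end{equation}
where $g:Y\to H$ is continuous and the $F_j$ are Borel functions on $V\times Y$. The coordinates $(u,w_j)$, $(\theta,\eta_j)$ identify $V\times Y$ with a Borel subset of $\R^{\mathbb N}$. On this set \eqref{system} reads $x_i'=c_i(x)$, and we put $c_i=0$ elsewhere.

\begin{defs}\label{defFP}
A Borel probability measure $\mu$ on $H\times Y$ is a \emph{Liouville measure} if $\|u\|^2$, $|g(\theta)|^2$ and each $F_j$ are integrable and \eqref{liouville} holds. It is a \emph{Foias-Prodi stationary statistical solution} if, in addition,
\begin{equation}\label{shell}
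\int_{\{a\le|u|^2<a'\}}\bigl(\|u\|^2-(g(\theta),u)\bigr)\rd\mu\le0,\qquad 0\le a<a'\le\infty.
\end{equation}
\end{defs}

For the Navier-Stokes equations, the stationary statistical solutions of \cite{Foias,FMRT} satisfy this definition. If $|g(\theta)|\le G$ almost everywhere, the integrand in \eqref{shell} is positive where $|u|>G/\lambda_1$. Hence \eqref{shell} implies
\begin{equation}\label{ball}
|u|\le G/\lambda_1\quad\mu\text{-almost everywhere}.
\end{equation}

\begin{prob}\label{problem}
Given a Foias-Prodi stationary statistical solution $\mu$, find a translation invariant probability measure on trajectories, with marginal $\mu$, carried by solutions each of which satisfies the energy inequality.
\end{prob}

\subsection{Hypothesis on the equation}

\begin{defs}\label{hypH}
Equation \eqref{eq} satisfies hypothesis $(H)$ with bounds $G,R>0$ if there is $\lambda>0$ such that, with $P$ and $M$ as above:
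\begin{itemize}
\item[(H1)] $G\le\lambda^{1/2}M$;
\item[(H2)] $\|Pu(1)\|\le M$ for every finite enstrophy solution on $[0,1]$ with
\[
|g(t)|\le G,\qquad|u(t)|\le R,\qquad\int_0^1\|u\|^2\rd t\le8(M^2+\lambda R^2).
\]
\end{itemize}
If $\lambda=\lambda_1$, then $P=0$ and \textup{(H2)} is void. In that case we allow $R=\infty$.
\end{defs}

Condition (H2) concerns finitely many modes of solutions whose enstrophy is bounded in advance. It can therefore be checked by passing to a limit equation. It asks nothing about the high modes, nor about solutions with large enstrophy.

\subsection{Regularity of Stationary Statistical Solutions}

Lemma \ref{companion} constructs the regular companion of a trajectory, and Lemma \ref{relative} compares the two in the mean.

\begin{lem}\label{companion}
Let $g:\R\to H$ and $y:\R\to PH$ be measurable, with $|g|\le\lambda^{1/2}M$ and $\|y\|\le M$. Then
\begin{equation}\label{nudged}
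w'+Aw+Lw+B(w,w)+\lambda(Pw-y)=g
\end{equation}
has exactly one strong solution on $\R$ with $\|w\|\le2M$. The map $(g,y)\mapsto w$ commutes with time translations and is continuous from $L^1_{\rm loc}(\R;H\times H)$ to $\mathcal C_{\rm loc}(\R;H)$.
\end{lem}

\begin{proof}
Consider a Galerkin approximation of \eqref{nudged} with $w(-n)=0$, and write $D=[A^{1/2}w]$. We have $(Lw,Aw)=0$. As long as $\|w\|\le2M$, taking the inner product with $Aw$ and using \eqref{small} gives
\begin{equation}\label{enstrophy}
\frac12\frac{\rd}{\rd t}\|w\|^2+\frac34D^2\le\lambda^{1/2}M\bigl(|Aw|+\lambda^{1/2}\|Pw\|\bigr)\le\sqrt2\,\lambda^{1/2}MD.
\end{equation}
If $\|w\|=2M$, then $D\ge2\lambda^{1/2}M$ and the derivative is negative. So $\|w\|\le2M$ for all $t\ge-n$. By \eqref{enstrophy} and \eqref{b3d}, the approximations are bounded in $L^2_{\rm loc}(D(A))$ and their time derivatives in $L^2_{\rm loc}(H)$. Letting $n$ and the dimension tend to infinity, the Aubin-Lions lemma provides the solution.

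Let $\tilde w$ be another solution in the same ball, with data $\tilde g,\tilde y$. Put $d=w-\tilde w$ and $h=g-\tilde g+\lambda(y-\tilde y)$. By \eqref{small},
\[
\frac12\frac{\rd}{\rd t}|d|^2+\frac34[d]^2\le(h,d).
\]
Since $d$ is bounded and $[d]^2\ge\lambda|d|^2$, it follows that
\[
|d(t)|\le\int_{-\infty}^te^{-3\lambda(t-s)/4}|h(s)|\,\rd s.
\]
This proves uniqueness and continuity. Uniqueness implies the statement on translations.
\end{proof}

Let $\mu$ be a Liouville measure with $|g(\theta)|\le\lambda^{1/2}M$ almost everywhere, and let $(u(t),\theta(t))$ be a lift of $\mu$. By Fubini's theorem, $u$ is almost surely a finite enstrophy solution on $\R$ with force $g(t)=g(\theta(t))$. Define
\begin{equation}\label{defy}
y(t)=\begin{cases}Pu(t),&\text{if }\|Pu(t)\|\le M,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Let $w$ be given by Lemma \ref{companion} and set $z=u-w$. All these processes are jointly stationary, so we omit the time in expectations.

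\begin{lem}\label{relative}
With the notation above,
\[
\E\bigl(\|u\|^2-(g,u)\bigr)\ge\frac12\E\|z\|^2-\lambda\,\E|Pu-y|^2.
\]
\end{lem}

\begin{proof}
We cannot differentiate $|z|^2$, so we omit the term $|u|^2$ from it and work with $\Phi=\frac12|w|^2-\langle u,w\rangle$. Locally in time, $u\in L^2(V)$, $u'\in L^1(V')$, $w\in\mathcal C(V)$ and $w'\in L^2(H)$. Mollification in time shows that $\Phi$ is locally absolutely continuous and obeys the product rule. The terms containing $L$ cancel, and
\[
\Phi'=2(\!(u,w)\!)-\|w\|^2-(g,u)+b(u,u,w)+b(w,w,u)+\lambda(Pw-y,z).
\]
Now $b(u,u,w)+b(w,w,u)=-b(z,w,z)$ and $Pw-y=(Pu-y)-Pz$. Therefore
\[
\Phi'=\|u\|^2-(g,u)-[z]^2-b(z,w,z)+\lambda(Pu-y,Pz).
\]
Both $\Phi$ and each term on the right have finite expectation, because $\E\|u\|^2<\infty$ and $\|w\|\le2M$. By stationarity, $\E\int_0^1\Phi'\rd t=0$. The result follows from \eqref{small} and
\[
\lambda(Pu-y,Pz)\le\lambda|Pu-y|^2+\tfrac14[z]^2.\qedhere
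\]
\end{proof}

The error in Lemma \ref{relative} is present only when the low modes are large. By (H2), this happens only after a unit time interval on which $u$ has large enstrophy. The companion has bounded enstrophy, so the excess belongs to $z$. The threshold in (H2) was chosen so that this excess absorbs the error.

\begin{thm}\label{main}
Suppose that \eqref{eq} satisfies hypothesis $(H)$ with bounds $G,R$. Let $\mu$ be a Liouville measure such that $|g(\theta)|\le G$ and $|u|\le R$ almost everywhere. Then
\begin{equation}\label{reversed}
\int\bigl(\|u\|^2-(g(\theta),u)\bigr)\rd\mu\ge\frac14\int\bigl(\|u\|-2M\bigr)_+^2\,\rd\mu.
\end{equation}
If the left-hand side is nonpositive, then in every lift of $\mu$ the process $u$ is almost surely a strong solution on $\R$ with $\|u\|\le2M$.
\end{thm}

\begin{proof}
We claim that
\begin{equation}\label{absorb}
\lambda\,\E|Pu-y|^2\le\tfrac14\E\|z\|^2.
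\end{equation}
This is clear if $P=0$. Otherwise let $\mathcal B$ be the event $\|Pu(1)\|>M$ and let $p$ be its probability. By (H2), almost surely on $\mathcal B$ we have $\int_0^1\|u\|^2\rd t>8(M^2+\lambda R^2)$. Since $\|z\|^2\ge\frac12\|u\|^2-4M^2$,
\[
\int_0^1\|z\|^2\rd t\ge4\lambda R^2\quad\text{on }\mathcal B.
\]
Hence $4\lambda R^2p\le\E\|z\|^2$. On the other hand, \eqref{defy} gives $\E|Pu-y|^2\le R^2p$. This proves \eqref{absorb}.

Lemma \ref{relative} and \eqref{absorb} yield
\[
\E\bigl(\|u\|^2-(g,u)\bigr)\ge\tfrac14\E\|z\|^2,
\]
and \eqref{reversed} follows from $\|z\|\ge\|u\|-2M$. If the left-hand side is nonpositive, then $z=0$. Thus $u=w$, which has the stated regularity.
\end{proof}

\subsection{Accretive measures}

Here we use the setting of \cite{BMR}, with no equation. Let $X$ be a compact metrizable space and let $\mX=\mathcal C_{\rm loc}([0,\infty),X)$. Write $\Pi_tu=u(t)$ and $\sigma_tu=u(t+\cdot)$. Let $\mU\subset\mX$ be a nonempty Borel set with the following properties:
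\begin{itemize}
\item[(U1)] $\overline\mU$ is compact and $\sigma_t\overline\mU\subset\overline\mU$ for $t\ge0$;
\item[(U2)] if $u,v\in\mU$ and $u(h)=v(0)$, the path that follows $u$ up to time $h$ and then $v(\cdot-h)$ belongs to $\mU$.
\end{itemize}
Put $\Sigma_tE=\{u(t)\,|\,u\in\mU,\ u(0)\in E\}$. This set is analytic when $E$ is Borel, and so is measurable for the completion of any Borel probability measure $\mu$. Define
\[
\delta(t)=\sup\{\mu(E)-\mu(\Sigma_tE)\,|\,E\subset X\text{ Borel}\}.
\]
The measure $\mu$ is \emph{accretive} if $\delta(t)=0$ for all $t\ge0$. An infinitesimal version of this property is enough to produce trajectories.

\begin{thm}\label{accretive}
If $\liminf_{h\to0^+}\delta(h)/h=0$, there is a Borel probability measure $\rho$ on $\overline\mU$ such that $\sigma_t\rho=\rho$ and $\Pi_t\rho=\mu$ for all $t\ge0$.
\end{thm}

\begin{proof}
The set $S_h=\{(u(0),u(h))\,|\,u\in\mU\}$ is analytic. If $S_h\subset(C\times X)\cup(X\times D)$, then $\Sigma_h(X\setminus C)\subset D$, so that $\mu(C)+\mu(D)\ge1-\delta(h)$. By Theorem \ref{kellerer}, some $\pi_h$ with both marginals $\mu$ satisfies $\pi_h(S_h)\ge1-\varepsilon_h$, where $\varepsilon_h=\delta(h)+h^2$. By the Jankov-von Neumann theorem \cite{Kechris}, there is a $\pi_h$-measurable map that assigns to each $(x,x')\in S_h$ a path in $\mU$ with $u(0)=x$ and $u(h)=x'$.

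Take a sequence $h\to0$ along which $\varepsilon_h/h\to0$, and integers $m=m_h$ such that $mh\to\infty$ and $m\varepsilon_h\to0$. Let $x_0,\dots,x_m$ be the Markov chain in which each consecutive pair has law $\pi_h$. With probability at least $1-m\varepsilon_h$, all these pairs lie in $S_h$. On this event, join the selected paths using (U2). Off this event, take a fixed element of $\mU$. The law $\rho_h$ of the resulting path is carried by $\mU$, and
\[
|\Pi_{jh}\rho_h(E)-\mu(E)|\le m\varepsilon_h,\qquad0\le j\le m,\quad E\text{ Borel}.
\]
By (U1), a subsequence of $\rho_h$ converges weakly to a measure $\tilde\rho$ on $\overline\mU$. The paths in $\overline\mU$ are equicontinuous on bounded intervals, so $\Pi_t\tilde\rho=\mu$ for every $t$. Any weak limit point of $T^{-1}\int_0^T\sigma_t\tilde\rho\,\rd t$, as $T\to\infty$, has the required properties.
\end{proof}

\section{Application to the Navier-Stokes Equations}\label{secNS}

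We normalize the viscosity to one and treat two geometries together. The first is the periodic box $\Omega=\prod_{i=1}^3(0,L_i)$, with velocity fields of zero mean. The second is the B\'enard cell $\Omega=(0,L_1)\times(0,L_2)\times(0,1)$, periodic in $x_1,x_2$, with no-slip conditions at $x_3=0,1$. In both, $H$ is the usual space of square integrable solenoidal fields, $\mathbb P$ is the orthogonal projector onto $H$, $A$ is the Stokes operator and $b(u,v,w)=\int_\Omega(u\cdot\nabla)v\cdot w\,\rd x$. The inequalities \eqref{b3d} hold with $\beta$ depending only on $\Omega$ \cite{Temam}. We consider two families of equations.

\begin{itemize}
\item \emph{Fast rotation.} In the periodic box, $L=\omega L_0$, where $L_0u=\mathbb P(e_3\times u)$ and $|\omega|$ is large.
\item \emph{Thin domains.} In either geometry, $L=0$ and the period in $x_2$ is $L_2/n$, with $n$ a large integer. The phase space is the subspace $H_n\subset H$ of fields with this period, with the norms of $H$. The constant $\beta$ is then independent of $n$, and the first eigenvalue is at least $\lambda_1$.
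\end{itemize}

In both cases the limit equation has a nonlinearity of the following kind. We call a trilinear form $\bar b$ on $V$ \emph{planar} if $\bar b(u,v,v)=0$ and
\begin{align}
|\bar b(u,v,w)|&\le C|u|^{1/2}\|u\|^{1/2}\|v\|\,|w|^{1/2}\|w\|^{1/2},\label{p1}\\
|\bar b(u,v,w)|&\le C|u|^{1/2}\|u\|^{1/2}\|v\|^{1/2}|Av|^{1/2}|w|.\label{p2}
\end{align}

\begin{lem}\label{planar}
Let $\bar b$ be planar and $G,R>0$. There is $M_0$ such that $\|v(1)\|\le M_0$ for every finite enstrophy solution of $v'+Av+\bar B(v,v)=g$ on $[0,1]$ with $|g|\le G$ and $|v|\le R$.
\end{lem}

\begin{proof}
This is the classical two-dimensional argument \cite{Temam}. By antisymmetry and \eqref{p1}, $\|\bar B(v,v)\|_{V'}\le CR\|v\|$, so $v'\in L^2(0,1;V')$. Energy estimates are therefore legitimate. The difference $d$ of two such solutions with the same force satisfies $\frac{\rd}{\rd t}|d|^2\le C\|v\|^2|d|^2$, so $v$ is determined by $v(0)$ and is the limit of its Galerkin approximations $v_m$. These satisfy
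\[
|v_m|\le R+G,\qquad\int_0^1\|v_m\|^2\rd t\le R^2+\frac{G^2}{\lambda_1},
\]
and, by \eqref{p2},
\[
\frac{\rd}{\rd t}\|v_m\|^2\le G^2+C|v_m|^2\|v_m\|^4.
\]
The uniform Gronwall lemma bounds $\|v_m(1)\|$.
\end{proof}

\begin{lem}\label{b0}
Let $x_i$ be a periodic direction and let $Qu$ be $u$ minus its average in $x_i$. Then $b_0(u,v,w)=b(u,v,w)-b(Qu,Qv,Qw)$ is planar.
\end{lem}

\begin{proof}
Antisymmetry is clear. The form $b_0$ is a sum of seven terms, in each of which one argument is independent of $x_i$. On each slice $x_i=\text{const}$, apply H\"older's inequality to $|u||\nabla v||w|$ with exponents $(4,2,4)$ or $(4,4,2)$. The two-dimensional Ladyzhenskaya inequality gives
\[
\int\|\phi\|_{L^4(\text{slice})}^2\,\rd x_i\le C\|\phi\|_{L^2(\Omega)}\|\phi\|_{H^1(\Omega)}.
\]
One of the three slice norms is constant in $x_i$, so the Cauchy-Schwarz inequality in $x_i$ applies to the other two. Since $Q$ is an orthogonal projector commuting with $A$, we obtain \eqref{p1} and \eqref{p2}.
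\end{proof}

In the periodic box, $L_0$ acts on the modes with wavevector $k$ with eigenvalues $\pm i\varsigma_k$, where $\varsigma_k=k_3/|k|$. The operators $U_s=e^{-sL_0}$ preserve $|\cdot|$, $\|\cdot\|$ and $|A\cdot|$. The limit
\[
b_{\rm res}(u,v,w)=\lim_{T\to\infty}\frac1T\int_0^Tb(U_su,U_sv,U_sw)\,\rd s
\]
exists for trigonometric polynomials, and hence on $V$. The next lemma is a form of the restricted convolution estimate of \cite{BMN}, whose counting argument we recall.

\begin{lem}\label{resonant}
The form $b_{\rm res}$ is planar.
\end{lem}

\begin{proof}
Take $i=3$ in Lemma \ref{b0}. The average of $b_0(U_su,U_sv,U_sw)$ is planar. The average of the remaining term is bounded by $C\sum_{\mathcal R}|\hat u_k|\,|l|\,|\hat v_l|\,|\hat w_m|$. Here $\mathcal R$ is the set of triples with
\[
k+l+m=0,\qquad k_3l_3m_3\ne0,\qquad\varsigma_m\pm\varsigma_k\pm\varsigma_l=0\ \text{ for some signs}.
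\]
This set is invariant under permutations. By interpolation, both \eqref{p1} and \eqref{p2} follow once we show, for nonnegative sequences, that
\begin{equation}\label{conv}
\sum_{\mathcal R}a_ka'_la''_m\le C\bigl\||k|^{1/2}a\bigr\|_{\ell^2}\bigl\||k|^{1/2}a'\bigr\|_{\ell^2}\|a''\|_{\ell^2}.
\end{equation}

Fix $m$, $k_1$ and $k_2$. Then $|k|^4|l|^4\prod_{\pm,\pm}(\varsigma_m\pm\varsigma_k\pm\varsigma_l)$ is a polynomial of degree $8$ in $k_3$, with leading coefficient $\varsigma_m^2(\varsigma_m^2-4)\ne0$. So, for each $m$, at most $C4^j$ vectors $k$ with $2^j\le|k|<2^{j+1}$ occur in $\mathcal R$. By the Cauchy-Schwarz inequality and symmetry, the triples whose shortest vector lies in this shell contribute at most
\[
C2^j\|a_{\ge j}\|_{\ell^2}\|a'_{\ge j}\|_{\ell^2}\|a''\|_{\ell^2},
\]
where the subscript denotes restriction to wavevectors of length at least $2^j$. Since $\sum_j2^j\|a_{\ge j}\|_{\ell^2}^2\le2\sum_k|k|a_k^2$, summing over $j$ gives \eqref{conv}.
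\end{proof}

We can now verify the abstract hypothesis.

\begin{prop}\label{verifyH}
Given $\Omega$ and $G,R>0$, there are $\lambda$, $\omega_0$ and $n_0$ such that hypothesis $(H)$ holds, with this $\lambda$, for the rotating equations with $|\omega|\ge\omega_0$ and for the thin domains with $n\ge n_0$.
\end{prop}

\begin{proof}
Let $\bar b=b_{\rm res}$ in the first case, and $\bar b=b_0$ with $i=2$ in the second. Take $M_0$ from Lemma \ref{planar}. Fix $\lambda$ so large that (H1) holds and $M>M_0$.

Suppose (H2) fails for solutions $u_j$ with forces $g_j$, along a sequence with $|\omega_j|\to\infty$, or with $n_j\to\infty$ and $\omega_j=0$. In the second case $u_j$ is also a solution in $H$, by translation invariance. Write $u_j(t)=U_{\omega_jt}v_j(t)$, with $U_0$ the identity. For every eigenfunction $\phi$ of $A$,
\begin{equation}\label{filtered}
\frac{\rd}{\rd t}(v_j,\phi)+(v_j,A\phi)+q_{\omega_jt}(v_j)=(U_{-\omega_jt}g_j,\phi),
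\end{equation}
where $q_s(v)=-b(U_sv,U_s\phi,U_sv)$. The gradients $\nabla U_s\phi$ are uniformly bounded, so the $q_s$ are uniformly bounded quadratic forms on $H$. Hence the functions $(v_j,\phi)$ are uniformly Lipschitz. Also $v_j$ is bounded in $L^\infty(H)\cap L^2(V)$. Along a subsequence, $v_j\to v$ in $L^2(0,1;H)$, and weakly in $H$ at every time. Moreover $v\in L^2(V)$, $|v|\le R$, and the forces in \eqref{filtered} converge weakly to some $g$ with $|g|\le G$.

In the limit we may replace $v_j$ by $v$ in the quadratic term. For thin domains, $v$ is independent of $x_2$, so $q_0(v)=b_0(v,v,\phi)$. For fast rotation, $q_{\omega_jt}(v(t))$ converges to $b_{\rm res}(v,v,\phi)$ in distributions. Indeed, this is clear if $v$ is a step function with values in the trigonometric polynomials, and such functions are dense in $L^2(0,1;H)$.

Thus Lemma \ref{planar} applies to $v$. As $P$ has finite rank and commutes with $U_s$,
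\[
M\le\lim_j\|Pu_j(1)\|=\|Pv(1)\|\le M_0,
\]
which is a contradiction.
\end{proof}

\begin{thm}\label{thmNS}
Fix a periodic box $\Omega$ and any $G>0$. There are $\omega_0$, $n_0$ and $M$ with the following property. Consider the Navier-Stokes equations with a time-independent force $f$, $|f|\le G$, either with rotation $|\omega|\ge\omega_0$ and $f\in H$, or in the thin domain with $n\ge n_0$ and $f\in H_n$. Let $\mA$ be the set of values of the strong solutions on $\R$ with $\|u\|\le2M$.

Then the Foias-Prodi stationary statistical solutions are exactly the probability measures on $\mA$ that are invariant under the evolution of strong solutions. In particular, Problem \ref{problem} has a solution for each of them, and \eqref{shell} holds with equality.
\end{thm}

\begin{proof}
Take $Y=\{0\}$ and $R=G/\lambda_1$, and apply Proposition \ref{verifyH}. Let $\mu$ be a Foias-Prodi stationary statistical solution. By \eqref{ball} and by \eqref{shell} with $a=0$, $a'=\infty$, Theorem \ref{main} shows that a lift of $\mu$ consists of strong solutions with values in $\mA$. Strong solutions are determined by their initial values, and the lift is stationary. So $\mu$ is invariant.

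Conversely, let $\mu$ be invariant on $\mA$. Integrate along solutions the time derivatives of a cylindrical function and of $\psi(|u|^2)$, with $\psi\in\mathcal C^1$. Invariance gives \eqref{liouville} and $\int\psi'(|u|^2)(\|u\|^2-(f,u))\,\rd\mu=0$. Since $\psi'$ is an arbitrary continuous function, equality holds in \eqref{shell}.
\end{proof}

We turn to an arbitrary force $f\in H$, with $L=0$, in a periodic box or a bounded smooth domain with no-slip conditions. As in \cite{FRT19}, a Leray-Hopf weak solution on $[0,\infty)$ satisfies the energy inequality starting from $0$ and from almost every later time. A \emph{Vishik-Fursikov stationary statistical solution} is the marginal of a translation invariant probability measure carried by these solutions. A Borel probability measure $\mu$ on $H$ is accretive if $\mu(\Sigma_tE)\ge\mu(E)$ for all Borel sets $E$ and $t\ge0$, where $\Sigma_t$ is defined using all Leray-Hopf solutions.

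\begin{thm}\label{thmVF}
For every $f\in H$, a Borel probability measure on $H$ is a Vishik-Fursikov stationary statistical solution if and only if it is accretive.
\end{thm}

\begin{proof}
Necessity is the accretion theorem of \cite{FRT19}. Suppose that $\mu$ is accretive, and fix $R>|f|/\lambda_1$. Leray-Hopf solutions satisfy
\[
|u(t)|^2\le|u(0)|^2e^{-\lambda_1t}+\lambda_1^{-2}|f|^2(1-e^{-\lambda_1t}).
\]
So the closed ball $X$ of radius $R$ is positively invariant, and it contains the image under $\Sigma_t$ of any given ball when $t$ is large. Accretion then gives $\mu(X)=1$.

Give $X$ the weak topology and let $\mU$ be the set of Leray-Hopf solutions with values in $X$. By \cite{FRT13,FRT19}, $\mU$ is Borel and satisfies (U2), while $\overline\mU$ is compact and its elements are Leray-Hopf solutions on $(0,\infty)$. Thus, for each $u\in\overline\mU$, we have $\sigma_tu\in\mU$ for almost every $t$. This implies (U1) by continuity. Theorem \ref{accretive} provides an invariant measure $\rho$ on $\overline\mU$ with marginal $\mu$. By Fubini's theorem, $\rho(\mU)=\int_0^1\rho(\sigma_t^{-1}\mU)\,\rd t=1$.
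\end{proof}

\section{Application to the B\'enard Problem}

We return to the example of \cite{BMR}. In the B\'enard cell, with time measured in viscous units, the Boussinesq equations are
\begin{gather*}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p=\frac{\mathrm{Ra}}{\mathrm{Pr}}\,Te_3,\qquad\nabla\cdot u=0,\\
\partial_tT+u\cdot\nabla T-\frac1{\mathrm{Pr}}\Delta T=0,
\end{gather*}
with $T=1$ at $x_3=0$ and $T=0$ at $x_3=1$. Here $\mathrm{Ra}$ and $\mathrm{Pr}$ are the Rayleigh and Prandtl numbers.

Put $\theta=T-1+x_3$ and $Y=L^2(\Omega)$. Let $W$ be the space of horizontally periodic $H^1$ functions that vanish on the plates, and let the $\eta_j$ be the eigenfunctions of the Laplacian in $W$. The equations take the form \eqref{system}, with $L=0$ and
\[
g(\theta)=\frac{\mathrm{Ra}}{\mathrm{Pr}}\,\mathbb P\bigl((T-\tfrac12)e_3\bigr),\qquad
F_j=\int_\Omega\Bigl(\frac1{\mathrm{Pr}}\theta\Delta\eta_j+\theta\,u\cdot\nabla\eta_j+u_3\eta_j\Bigr)\rd x.
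\]
For this system we add to Definition \ref{defFP} the natural condition $\int\|\theta\|_W^2\,\rd\mu<\infty$. No energy inequality is imposed on the temperature. The bound on the force comes from a maximum principle.

\begin{lem}\label{maximum}
Every Liouville measure of the B\'enard problem is carried by $\{0\le T\le1\}$.
\end{lem}

\begin{proof}
Take a lift. The temperature equation holds in $W'$, and $\E\int_\Omega|u\cdot\nabla T|\,\rd x<\infty$. Let
\[
\varphi(s)=\min\{(s-1)_+,1\}-\min\{(-s)_+,1\},
\]
and let $\Psi$ be the primitive of $\varphi$ that vanishes on $[0,1]$. A subscript $\varepsilon$ denotes mollification in time. The process $T_\varepsilon$ is stationary and smooth in time with values in $H^1$, and $\varphi(T_\varepsilon)\in W$. Test the mollified equation with $\varphi(T_\varepsilon)$. Since $\E\int_\Omega\Psi(T_\varepsilon)\,\rd x$ is constant in time and $\varphi'$ takes only the values $0$ and $1$,
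\[
\frac1{\mathrm{Pr}}\,\E\int_\Omega|\nabla\varphi(T_\varepsilon)|^2\rd x=-\E\int_\Omega(u\cdot\nabla T)_\varepsilon\,\varphi(T_\varepsilon)\,\rd x.
\]
As $\varepsilon\to0$, the first factor on the right converges in $L^1$ and the second converges boundedly in measure. The limit is $-\E\int_\Omega u\cdot\nabla\Psi(T)\,\rd x=0$. By the Poincar\'e inequality, $\varphi(T)=0$.
\end{proof}

\begin{thm}\label{thmBenard}
Fix the cell $\Omega$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\mathrm{Pr}\ge4\beta|\Omega|^{1/2}\lambda_1^{-3/4}\,\mathrm{Ra}$;
\item[(ii)] $\mathrm{Ra}$ and $\mathrm{Pr}$ are arbitrary and the period in $x_2$ is $L_2/n$, with $n\ge n_0(\Omega,\mathrm{Ra}/\mathrm{Pr})$.
\end{itemize}
Then every Foias-Prodi stationary statistical solution of the B\'enard problem is an invariant measure for the evolution of strong solutions, carried by a set bounded in $V\times W$. In particular, it is the projection of a translation invariant trajectory statistical solution in the sense of \cite{BMR}.
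\end{thm}

\begin{proof}
By Lemma \ref{maximum}, $|g(\theta)|\le G$ almost everywhere, with $G=|\Omega|^{1/2}\mathrm{Ra}/(2\,\mathrm{Pr})$. In case (i) we have $G\le\lambda_1^{3/4}/(8\beta)$, so $(H)$ holds with $\lambda=\lambda_1$ and $R=\infty$. In case (ii) we take $R=G/\lambda_1$ and use \eqref{ball} and Proposition \ref{verifyH}. By Theorem \ref{main}, the velocity in a lift is almost surely strong on $\R$, with $\|u\|\le2M$.

For such a velocity, $\|u\cdot\nabla\theta\|_{W'}\le C\|\theta\|_W$, so $\theta'\in L^2_{\rm loc}(W')$. Hence $\theta$ satisfies the energy equality and is the unique solution of its linear equation from any initial time. As $|\theta|\le1$ pointwise, the energy equality bounds $\int_t^{t+1}\|\theta\|_W^2\,\rd s$ uniformly in $t$. Galerkin approximations of the linear equation satisfy
\[
\frac{\rd}{\rd t}\|\nabla\theta\|_{L^2}^2+\frac1{\mathrm{Pr}}\|\Delta\theta\|_{L^2}^2\le C\bigl(1+\|\nabla\theta\|_{L^2}^2\bigr),
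\]
because $\|u\cdot\nabla\theta\|_{L^2}\le CM\|\nabla\theta\|_{L^2}^{1/2}\|\Delta\theta\|_{L^2}^{1/2}$. It follows that $\theta\in\mathcal C(\R;W)\cap L^2_{\rm loc}(\R;H^2)$, with a deterministic bound in $W$.

So the lift consists of strong solutions of the coupled system. These are determined by their initial values, and invariance follows from stationarity. The law of the lift, restricted to $[0,\infty)$, is a Borel probability measure on the Polish space $\mathcal C_{\rm loc}([0,\infty),H\times Y)$. It is therefore tight, also for the weak topology of $H\times Y$, and it is carried by solutions satisfying both energy equalities. This is the required trajectory statistical solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} L. Ambrosio and D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014).

\bibitem{AL} Z. Ammari and Q. Liard, On uniqueness of measure-valued solutions to Liouville's equation of Hamiltonian PDEs, \emph{Discrete Contin. Dyn. Syst.} 38 (2018).

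\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, Continuous data assimilation using general interpolant observables, \emph{J. Nonlinear Sci.} 24 (2014).

\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, Global regularity of 3D rotating Navier-Stokes equations for resonant domains, \emph{Indiana Univ. Math. J.} 48 (1999).

\bibitem{BFMT} A. Biswas, C. Foias, C. F. Mondaini and E. S. Titi, Downscaling data assimilation algorithm with applications to statistical solutions of the Navier-Stokes equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019).

\bibitem{BP} A. Biswas and R. Price, Continuous data assimilation for the three-dimensional Navier-Stokes equations, \emph{SIAM J. Math. Anal.} 53 (2021).

\bibitem{BMR} A. C. Bronzi, C. F. Mondaini and R. M. S. Rosa, Trajectory statistical solutions for three-dimensional Navier-Stokes-like systems, \emph{SIAM J. Math. Anal.} 46 (2014).

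\bibitem{Foias} C. Foias, Statistical study of Navier-Stokes equations I, II, \emph{Rend. Sem. Mat. Univ. Padova} 48 (1972) and 49 (1973).

\bibitem{FMRT} C. Foias, O. Manley, R. Rosa and R. Temam, \emph{Navier-Stokes Equations and Turbulence}, Cambridge University Press, 2001.

\bibitem{FP} C. Foias and G. Prodi, Sur les solutions statistiques des \'equations de Navier-Stokes, \emph{Ann. Mat. Pura Appl.} 111 (1976).

\bibitem{FRT13} C. Foias, R. Rosa and R. Temam, Properties of time-dependent statistical solutions of the three-dimensional Navier-Stokes equations, \emph{Ann. Inst. Fourier} 63 (2013); arXiv:1111.6257.

\bibitem{FRT19} C. Foias, R. Rosa and R. Temam, Properties of stationary statistical solutions of the three-dimensional Navier-Stokes equations, \emph{J. Dynam. Differential Equations} 31 (2019); arXiv:1606.02174.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

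\bibitem{Kellerer} H. G. Kellerer, Duality theorems for marginal problems, \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984).

\bibitem{RS} G. Raugel and G. R. Sell, Navier-Stokes equations on thin 3D domains I, \emph{J. Amer. Math. Soc.} 6 (1993).

\bibitem{Serrin} J. Serrin, The initial value problem for the Navier-Stokes equations, in \emph{Nonlinear Problems}, University of Wisconsin Press, 1963.

\bibitem{Temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\bibitem{VF} M. I. Vishik and A. V. Fursikov, \emph{Mathematical Problems of Statistical Hydromechanics}, Kluwer, 1988.

\bibitem{Wang07} X. Wang, Asymptotic behavior of the global attractors to the Boussinesq system for Rayleigh-B\'enard convection at large Prandtl number, \emph{Comm. Pure Appl. Math.} 60 (2007).

\bibitem{Wang08} X. Wang, Stationary statistical properties of Rayleigh-B\'enard convection at large Prandtl number, \emph{Comm. Pure Appl. Math.} 61 (2008).

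\end{thebibliography}

\end{document}
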